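\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LSS}{\mathrm{LSS}}
\newcommand{\ang}{\measuredangle}
\newcommand{\mang}{\tilde\measuredangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Five points with an arbitrary lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real $\kappa$ we describe the five-point subsets of Alexandrov spaces and of complete Riemannian manifolds with curvature at least $\kappa$, and show that dimension three always suffices.
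We also disprove the conjectured description of six-point subsets.
\end{abstract}

\section{Introduction}

The description of four-point subsets of spaces with a lower curvature bound goes back to Abraham Wald \cite[\S7]{wald}; see also \cite{LPZ-quadratic}.
Five-point subsets were described by Nina Lebedeva and Anton Petrunin \cite{LP} in the case when the bound is zero.
They proved that the Lang--Schroeder--Sturm inequalities are the only obstruction to an isometric embedding into a complete nonnegatively curved Riemannian manifold.
Their manifold is a product of rescaled manifolds built for extremal metrics, and they point out that this step needs the zero bound.

We treat all curvature bounds and find the optimal dimension; the latter is new for the zero bound as well.
For a positive bound, the answers for Alexandrov spaces and for manifolds turn out to be different, and we determine the difference.

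Let us fix notation.
Denote by $\MM^n=\MM^n(\kappa)$ the model space of curvature $\kappa$ and by $\varpi$ its diameter, so $\varpi=\pi/\sqrt\kappa$ if $\kappa>0$ and $\varpi=\infty$ otherwise.
Let $\sn$ be the solution of $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$; set $\cs=\sn'$ and $\md t=\int_0^t\sn$.
A metric space \emph{satisfies $\LSS_\kappa$} if its diameter is at most $\varpi$ and
\[\sum_{i,j}a_{ij}\lambda_i\lambda_j\ge0\]
for all points $p,x_1,\dots,x_n$ and all $\lambda_i\ge0$, where
\[a_{ij}=\md|p-x_i|+\md|p-x_j|-\md|x_i-x_j|-\kappa\cdot\md|p-x_i|\cdot\md|p-x_j|.\]
The point $p$ is called the center of the inequality.

All embeddings below preserve distances.
Manifolds are smooth and connected, have no boundary, and have dimension at least 2.
As usual, one-dimensional spaces of diameter greater than $\varpi$ are not counted as Alexandrov spaces with curvature $\ge\kappa$.
Then every Alexandrov space with curvature $\ge\kappa$ satisfies $\LSS_\kappa$ \cite{LS,sturm}; see also \cite[Section~3]{yokota}.

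Now we describe the exceptions.
For $0<\ell<2\pi$, the \emph{spindle} $\Sigma_\ell$ is the spherical suspension over the circle $\RR/\ell\ZZ$.
It is an Alexandrov surface with curvature $\ge1$.
Let $(r,\theta)$ be polar coordinates at its pole $o$.
Choose four points $x_i=(r_i,\theta_i)$, indexed modulo 4, such that $0<r_i<\pi$ and
\[(\theta_1,\theta_2,\theta_3,\theta_4)=(0,\ \alpha,\ \tfrac\ell2,\ \tfrac\ell2+\alpha),\qquad 0<\alpha<\tfrac\ell2.\]
The meridians through $x_{i-1}$ and $x_{i+1}$ cut $\Sigma_\ell$ into two spherical lunes, and one of them contains $x_i$.
We call the array $(o,x_1,\dots,x_4)$ \emph{locked} if each $x_i$ lies in the solid triangle $[o\,x_{i-1}x_{i+1}]$ of that lune.
For example, this holds if $r_1=\dots=r_4\ge\frac\pi2$.
A locked array is \emph{of lens type} if all $r_i=\frac\pi2$ and $2\pi/\ell$ is an integer.
A five-point space $F$ is \emph{$\kappa$-exceptional} if $\kappa>0$ and the rescaled space $\sqrt\kappa\cdot F$ is isometric to a locked array that is not of lens type.

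\begin{theorem}\label{thm:main}
Let $\kappa\in\RR$, and let $F$ be a five-point metric space.
\begin{enumerate}
\item[(a)] $F$ embeds into an Alexandrov space with curvature $\ge\kappa$ if and only if it satisfies $\LSS_\kappa$.
\item[(b)] $F$ embeds into a complete Riemannian manifold with sectional curvature $\ge\kappa$ if and only if it satisfies $\LSS_\kappa$ and is not $\kappa$-exceptional.
\end{enumerate}
In both cases the ambient space can be chosen of dimension at most $3$, and this bound is optimal for every $\kappa$.
\end{theorem}

There are no exceptions for $\kappa\le0$, so this theorem contains the main result of~\cite{LP}.

The next result concerns six points.
Let $T$ be a finite tree; its vertices of degree at least 2 are called \emph{poles}.
Following \cite{LPZ}, a metric space satisfies the \emph{$T$-comparison} if for any labeling of the vertices of $T$ by its points $a_i$ (repetitions are allowed) there are points $\tilde a_i$ in a Hilbert space such that $|\tilde a_i-\tilde a_j|\ge|a_i-a_j|$, with equality for adjacent vertices.
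Lebedeva and Petrunin asked whether the comparisons for the three six-vertex trees with at most two poles guarantee that a six-point space embeds into a nonnegatively curved Alexandrov space \cite[Question~6.3]{LP-CAT}.
In the final section of \cite{LP} this is called a conjecture.
The answer is negative, even under a stronger assumption.

\begin{theorem}\label{thm:six}
There is a six-point metric space that satisfies the $T$-comparison whenever $T$ has at most two poles or at most seven vertices, but does not embed into any nonnegatively curved Alexandrov space.
\end{theorem}

To prove Theorem~\ref{thm:main}, we keep the metric fixed and increase $\kappa$ as far as possible.
This idea is borrowed from Wald's four-point theorem; compare \cite[Exercise~10.7]{AKP}.
At the extremal value, four of the five points lie in a model plane in a rigid position.
In particular, the search through configurations of triples, which is the hardest part of \cite{LP}, is not needed.
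We then use the doubling construction of \cite[Section~6]{LP}.
The main work is to smooth this doubling in every curvature and to find when smoothing is impossible.

We use standard comparison geometry as presented in \cite{AKP}: the angle, hinge, and point-on-side comparisons, the first variation formula, and the fact that the three angles between three geodesics from one point add up to at most $2\pi$.
The theorem of \cite{LP} is not used.

\section{Tense quadruples}

A finite metric space will be called \emph{$\kappa$-small} if each of its triples has perimeter less than $2\varpi$.
In this case all distances are less than $\varpi$, the model angles $\mang xpy$ (with vertex $p$) are defined, and by the cosine law
\[a_{ij}=\sn|p-x_i|\cdot\sn|p-x_j|\cdot\cos\mang x_ipx_j.\]
Thus $\LSS_\kappa$ says that for each $p$ the matrix $(\cos\mang x_ipx_j)$ is \emph{copositive}; that is, its quadratic form is nonnegative on vectors with nonnegative coordinates.

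Adapting the terminology of \cite{LP}, we call a quadruple in a $\kappa$-small space \emph{tense} if it is isometric to a quadruple in $\MM^2$ with one point in the solid triangle formed by the other three.
The triangle may be degenerate.
If $\kappa>0$, it lies in an open hemisphere, since its perimeter is less than $2\varpi$.

The following claim takes care of spherical configurations that are too large.

\begin{claim}\label{clm:sphere}
Suppose a five-point space $F$ satisfies $\LSS_1$.
Assume that either $F$ is not $1$-small, or a subset of $F$ is isometric to a subset of $\Sph^2$ that lies in no open hemisphere.
Then $F$ embeds into $\Sph^3$.
\end{claim}

\begin{proof}
Consider the symmetric bilinear form $G$ on $\RR^F$ with matrix $(\cos|x-y|)$.
For any labeling $F=\{p,x_1,\dots,x_4\}$ we have
\[G(u,u)=\Bigl(u_p+\sum_iu_i\cos|p-x_i|\Bigr)^2+\sum_{i,j}a_{ij}u_iu_j.\]
Hence $G(u,u)\ge0$ if $u$ or $-u$ has at most one negative coordinate.
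In particular, every triple in $F$ embeds into $\Sph^2$.
A triple in an open hemisphere has perimeter less than $2\pi$, so the first assumption implies the second.

The second assumption gives a nonzero vector $w$ with nonnegative coordinates such that $G(w,w)=0$.
At least two coordinates of $w$ are positive.
If we change one coordinate of $w$ arbitrarily, the quadratic form stays nonnegative; therefore $w\in\ker G$.

Any vector $u$, after a possible change of sign, has at most one negative coordinate outside the support of $w$.
Adding a large multiple of $w$ makes the coordinates in this support positive and does not change $G(u,u)$.
So $G$ is nonnegative and has rank at most 4; that is, it is the Gram matrix of five unit vectors in $\RR^4$.
\end{proof}

\section{Extremal curvature}

\begin{proposition}\label{prop:extremal}
Suppose a five-point space $F$ satisfies $\LSS_\kappa$.
Then there is $k\ge\kappa$ such that $F$ satisfies $\LSS_k$ and one of the following holds:
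either $F$ embeds into $\MM^3(k)$, or $F$ is $k$-small and has a quadruple that is tense for the curvature $k$.
\end{proposition}

\begin{proof}
The set of values $k\ge\kappa$ such that $F$ satisfies $\LSS_k$ is closed.
It is bounded by the condition on the diameter.
Let $k$ be its maximum.
By \ref{clm:sphere}, we may assume that $F$ is $k$-small.

Choose $k_n>k$ such that $k_n\to k$ and $F$ is $k_n$-small.
Passing to a subsequence, we may assume that $\LSS_{k_n}$ fails at the same center $p$ for all $n$.
Let $x_1,\dots,x_4$ be the remaining points.
Denote by $C^n$ and $C$ the matrices $(\cos\mang x_ipx_j)$ for the curvatures $k_n$ and $k$; note that $C^n\to C$.

Let $\lambda^n$ minimize $\langle C^n\lambda,\lambda\rangle$ on the simplex $\lambda_i\ge0$, $\sum\lambda_i=1$, and let $m_n<0$ be the minimum.
We may assume that all $\lambda^n$ have the same support $I$ and that $\lambda^n\to\lambda$.
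The principal $2{\times}2$ submatrices of $C^n$ are nonnegative definite, so $|I|\ge3$.
By the Lagrange multiplier rule, $(C^n\lambda^n)_i=m_n$ for $i\in I$.
Since $C$ is copositive, $m_n\to0$.
Hence
\[(C\lambda)_i=0\quad\text{for all}\quad i\in I.\]

The diagonal entries of $C$ equal 1, so the support of $\lambda$ has at least two elements.
If it has exactly two, add to it one more element of $I$; otherwise leave it unchanged.
Denote the resulting set by $I'$ and the corresponding principal submatrix of $C$ by $C'$.
Then $C'\lambda=0$.
Every vector in $\RR^{I'}$ gets nonnegative coordinates after a possible change of sign and adding a multiple of $\lambda$.
Therefore $C'$ is nonnegative definite.
It is the Gram matrix of unit vectors $\xi_i\in\RR^{|I'|-1}$ with $\sum\lambda_i\xi_i=0$.

Draw segments of lengths $|p-x_i|$ in the directions $\xi_i$ from a point $\tilde p$ of the model space.
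We get an embedding of $\{p\}\cup\{x_i:i\in I'\}$ into $\MM^{|I'|-1}(k)$.
If $|I'|=4$, we are done.
Suppose $|I'|=3$.
If $k>0$, then by \ref{clm:sphere} we may assume that the image lies in an open hemisphere.
Now the identity $\sum\lambda_i\xi_i=0$ means that $\tilde p$ lies in the convex hull of the other three points.
\end{proof}

\begin{proof}[Proof of \ref{thm:main} modulo \ref{prop:tense} and \ref{prop:locked}]
We know that $\LSS_\kappa$ is necessary.
By \ref{prop:locked}(b), a $\kappa$-exceptional space does not embed into a complete manifold with curvature $\ge\kappa$.

Suppose $F$ satisfies $\LSS_\kappa$, and let $k\ge\kappa$ be given by \ref{prop:extremal}.
By \ref{prop:extremal} and \ref{prop:tense}, either $F$ embeds into a complete 3-dimensional manifold with curvature $\ge k$, or $k>0$ and $\sqrt k\cdot F$ is a locked array.
In the latter case $F$ lies in a rescaled spindle, which finishes part (a).
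For part (b), apply \ref{prop:locked}(a) if $k>\kappa$ and \ref{prop:locked}(b) if $k=\kappa$.
All these spaces have dimension 2 or 3.

Finally, let $F$ consist of the vertices and the center of a small regular tetrahedron in $\MM^3(\kappa)$.
By angle comparison, an embedding of $F$ into a finite-dimensional space with curvature $\ge\kappa$ gives four directions at one point with all angles greater than $\frac\pi2$.
This is impossible in dimension at most 2.
\end{proof}

\section{Doubling and smoothing}

\begin{proposition}\label{prop:tense}
Suppose a $\kappa$-small five-point space $F$ satisfies $\LSS_\kappa$ and has a tense quadruple.
Then one of the following holds:
\begin{enumerate}
\item[(i)] $F$ embeds into $\MM^3$;
\item[(ii)] $F$ embeds into a smooth closed convex hypersurface in $\MM^4$ with its intrinsic metric;
\item[(iii)] $\kappa>0$ and $\sqrt\kappa\cdot F$ is isometric to a locked array.
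\end{enumerate}
\end{proposition}

By the Gauss formula, the hypersurface in (ii) has curvature $\ge\kappa$.

In this section we assume that (i) fails.
Identify the tense quadruple $X$ with a subset of a plane $\Pi\subset\MM^3$.
Let $q$ be the fifth point, and set $\rho_y=|q-y|_F$ for $y\in X$.
A point $\tilde q\in\MM^3$ will be called a \emph{lift} if $|\tilde q-y|\ge\rho_y$ for all $y\in X$.
It \emph{touches} $y$ if $|\tilde q-y|=\rho_y$.
For $\kappa=0$, lifts and the point $s$ below appear in \cite[Section~6]{LP}.

\begin{claim}\label{clm:lift}
Every point $y\in X$ is touched by a lift.
\end{claim}

\begin{proof}
For $z\in X\setminus\{y\}$, let $\eta_z\in T_y\Pi$ be the unit vector pointing to $z$, and set $c_z=\cos\mang qyz$.
For a unit vector $\xi\in T_y\MM^3$, the point $\exp_y(\rho_y\xi)$ is a lift if and only if
\begin{equation}\label{eq:lift}
\langle\xi,\eta_z\rangle\le c_z\quad\text{for all}\quad z\in X\setminus\{y\}.
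\end{equation}
It touches $z$ exactly when equality holds.
It suffices to solve \eqref{eq:lift} with $|\xi|\le1$, since we can then make $\xi$ a unit vector by changing its component normal to $\Pi$.

Given $\lambda_z\ge0$, set $v=\sum\lambda_z\eta_z$.
By $\LSS_\kappa$ with center $y$, we have $t^2+2t\sum\lambda_zc_z+|v|^2\ge0$ for all $t\ge0$.
Hence $\sum\lambda_zc_z\ge-|v|$.
By the minimax theorem,
\[\min_{|\xi|\le1}\max_\lambda\sum\lambda_z(\langle\xi,\eta_z\rangle-c_z)=\max_\lambda\Bigl(-|v|-\sum\lambda_zc_z\Bigr)\le0,\]
where $\lambda$ runs over the standard simplex.
\end{proof}

\begin{claim}\label{clm:s}
There is a point $s\in\conv X$ such that $|s-y|\le\rho_y$ for all $y\in X$, and the set
\[J=\{\,y\in X:|s-y|=\rho_y\,\}\]
is either empty or contains $s$ in its convex hull.
\end{claim}

\begin{proof}
Let $s$ minimize $\max_y(|s-y|-\rho_y)$ on $\conv X$, and let $m$ be the minimum.
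If $m<0$, we are done.
Suppose $m\ge0$.
Let $J'\subset X$ be the set where the maximum is attained; note that $s\notin J'$.

Let $\eta_y$ be the unit vector at $s$ pointing to $y\in J'$.
The convex hull of these vectors contains 0.
Otherwise its point nearest to 0 would point into $\conv X$ and make acute angles with all $\eta_y$, so moving $s$ in this direction would decrease the maximum.
Thus $s\in\conv J'$, and $\sum\mu_y\sn|s-y|\cdot\eta_y=0$ for some weights $\mu_y\ge0$ on $J'$ with sum~1.
Set
\[A_s=\sum\mu_y\md|s-y|,\quad A_q=\sum\mu_y\md\rho_y,\quad B=\sum\mu_y\mu_z\md|y-z|.\]
The last identity and $\LSS_\kappa$ with center $q$ give
\[2A_s-\kappa A_s^2=B\le 2A_q-\kappa A_q^2.\]

Observe that $1-\kappa A_s>0$.
This is evident for $\kappa\le0$.
For $\kappa>0$, view $\Pi$ as a sphere centered at the origin of $\RR^3$.
Then $\sum\mu_yy=(1-\kappa A_s)s$, and all points involved lie in an open hemisphere.

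Hence $A\mapsto2A-\kappa A^2$ is strictly increasing on $[0,A_s]$.
If $m>0$, then $0\le A_q<A_s$, a contradiction.
So $m=0$ and $J=J'$.
\end{proof}

Fix such a point $s$.
Since (i) fails, $J\ne X$; in particular, $s$ is not a lift.
Since $s\notin J$, the set $J$ has 0, 2, or 3 elements.

The \emph{wall} of a lift $\tilde q$ is the plane equidistant from $s$ and $\tilde q$.
The inequalities $|s-y|\le\rho_y\le|\tilde q-y|$ show that $X$ lies in the closed half-space that is bounded by the wall and contains $s$.
They also show that $y\in X$ lies on the wall if and only if $y\in J$ and $\tilde q$ touches $y$.
Since $s$ is not on the wall,
\begin{equation}\label{eq:notall}
\text{if $J\ne\varnothing$, then no lift touches all points of $J$.}
\end{equation}

A finite set of lifts will be called \emph{good} if each point of $X$ is touched by at least one of them, and each point of $J$ by exactly one.
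The proposition follows from the next two lemmas.

\begin{lemma}\label{lem:good}
If there is no good set of lifts, then (iii) holds.
\end{lemma}

\begin{proof}
If $J=\varnothing$, then \ref{clm:lift} gives a good set.

Suppose $J=\{a,b\}$ and $X\setminus J=\{c,d\}$.
By \eqref{eq:notall}, each lift touches at most one point of $J$.
So it suffices to touch $c$ and $d$ without touching a point of $J$ twice; after that we can add lifts for the untouched points of $J$.
Choose lifts $q_c$ and $q_d$ that touch $c$ and $d$ respectively.
If $q_c$ touches $d$, take $q_c$ alone.
If $q_c$ touches no point of $J$, take both.
In the remaining case, we may assume that $q_c$ touches exactly $c$ and $a$.
Since
\[\rho_a=|s-a|\le|s-c|+|c-a|<\rho_c+|c-a|\]
and $F$ is $\kappa$-small, we have $\ang q_cca<\pi$.
Rotate $q_c$ slightly around $c$ to increase this angle.
The new lift touches only $c$, and again we get a good set.

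Hence $|J|=3$; let $X=J\cup\{z\}$.
Call a point of $J$ \emph{free} if some lift touches it and no other point of $J$.

\smallskip\noindent\textit{Step 1.}
Suppose $y\in J$ is not free, and a lift $\tilde q$ touches $y$.
By \eqref{eq:notall}, $\tilde q$ touches exactly one other point $y'\in J$.
Let us show the following:
\begin{itemize}
\item $\tilde q$ touches $z$ and lies in $\Pi$;
\item the convex hull of the directions from $y$ to $\tilde q$, $y'$, and $z$ contains 0;
\item no other lift touches $y$.
\end{itemize}

We use the notation of \ref{clm:lift}; let $\xi$ be the direction from $y$ to $\tilde q$.
Consider $\xi$, $\eta_{y'}$, and, if $\tilde q$ touches $z$, also $\eta_z$.
Suppose some vector $n$ has positive scalar products with all of them.
Then for small $\eps>0$ the vector $\xi-\eps n$ has norm less than 1 and satisfies all inequalities \eqref{eq:lift} strictly.
This makes $y$ free, a contradiction.
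Therefore
\[\mu_0\xi+\mu_1\eta_{y'}+\mu_2\eta_z=0,\]
where $\mu_i\ge0$ are not all zero, and $\mu_2=0$ unless $\tilde q$ touches $z$.

The vector $\eta_{y'}$ is tangent to the wall of $\tilde q$, while $\xi$ and $\eta_z$ point strictly to its opposite sides.
Hence $\mu_0>0$ and $\mu_2>0$, which gives the first two statements.
If a unit vector $\xi'$ satisfies \eqref{eq:lift}, then its scalar products with $\eta_{y'}$ and $\eta_z$ do not exceed those of $\xi$.
It follows that $\langle\xi',\xi\rangle\ge1$, so $\xi'=\xi$.

\smallskip\noindent\textit{Step 2.}
If all points of $J$ are free, then any lift that touches $z$ extends to a good set.
So we can write $J=\{a,b,c\}$, where $b$ is not free and its lift $q_b$ touches $a$, $b$, and $z$.
If $c$ were free, we would again get a good set.
So $c$ is not free.
Its lift $q_c$ differs from $q_b$, and hence does not touch $b$.
Therefore $q_c$ touches $a$, $c$, and $z$.

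Thus $q_b$ and $q_c$ are the reflections of $s$ in the lines $ab$ and $ac$ of $\Pi$.
These lines are distinct, and both $s$ and $z$ lie strictly inside the angle $bac$.
In particular, $a$, $b$, and $c$ are extreme points of $\conv X$.
Since $X$ is tense, $z$ lies in the solid triangle $[abc]$; so does $s$.

Set
\[\omega=\ang bac,\qquad \phi_b=\ang zab+\ang bas,\qquad \phi_c=\ang zac+\ang cas.\]
Then $\phi_b+\phi_c=2\omega<2\pi$.
Since $|z-q_b|=|z-q_c|$, we have $\cos\phi_b=\cos\phi_c$.
Hence $\phi_b=\phi_c=\omega$.

Take the doubling of the solid angle $bac$; it is a $\kappa$-cone with tip $a$ and total angle $\ell=2\omega$.
Place $X$ on one sheet and place $q$ at the copy of $s$ on the other.
The points $b,z,q,c$ go around $a$ in this order, and both pairs $(b,c)$ and $(z,q)$ lie on opposite meridians.
The half of the cone between $z$ and $q$ that contains $b$ unfolds onto the angle $zaq_b$.
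It follows that we have an embedding of $F$.

By Step~1, $b$ lies in the solid triangle $[azq_b]$.
(If $\kappa>0$, these four points lie in a lune with angle $\omega<\pi$ and avoid the antipode of $a$, so they lie in an open hemisphere.)
Similarly, $c$ lies in $[azq_c]$.
So each of the points $b,z,q,c$ lies in the solid triangle formed by $a$ and its two neighbors.
If $\kappa\le0$, this is impossible for the point farthest from $a$, since balls in $\MM^2$ are strictly convex.
If $\kappa>0$, we get (iii).
\end{proof}

\begin{lemma}\label{lem:smooth}
If there is a good set of lifts, then (ii) holds.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m$ be a good set; since (i) fails, $m\ge2$.
Denote by $P_i$ the wall of $q_i$ and by $H_i\ni s$ the closed half-space bounded by $P_i$.

\smallskip\noindent\textit{Step 1.}
For $y\in X$, consider the solid ellipsoid
\[E_y=\{\,w\in\MM^3:|y-w|+|w-s|\le\rho_y\,\}.\]
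Let $E$ be the union of these ellipsoids and of all segments between the points of $X$.
We claim that $E\subset H_i$ for each $i$, and that no point of $E$ lies on two walls.

If $w$ is not in the interior of $H_i$, then
\begin{equation}\label{eq:wall}
|y-w|+|w-s|\ge|y-w|+|w-q_i|\ge|y-q_i|\ge\rho_y,
\end{equation}
and the first inequality is strict for $w\notin H_i$.
Hence $E\subset H_i$.
Further, if $w\in E_y\cap P_i$, then $q_i$ touches $y$ and $w\in[yq_i]$.
For $w\ne y$, this determines $q_i$.
For $w=y$, we have $y\in J$, and $q_i$ is determined because the set is good.
Finally, if an interior point of a segment $[yy']$ lies on a wall, then so does $y$.
The claim follows.

If $\kappa>0$, then the sum of the linear functions that define $H_1$ and $H_2$ is positive on $E$, so $E$ lies in an open hemisphere.
Thus for any $\kappa$ we can add finitely many half-spaces $H_i$ that contain $E$ in their interiors so that $V=\bigcap H_i$ is a compact polyhedron, lying in an open hemisphere if $\kappa>0$.
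The new boundary planes $P_i$ will also be called walls.
Discard the half-spaces whose walls miss $V$.
The new walls miss $E$, so by \eqref{eq:wall}
\begin{equation}\label{eq:length}
\text{a curve from $y$ to $s$ that meets a wall has length at least $\rho_y$.}
\end{equation}

\smallskip\noindent\textit{Step 2.}
Choose an origin $0$ in the interior of $V$ such that $V$ lies in the open ball of radius $\varpi/2$ around it.
(If $\kappa>0$, take an interior point near the center of the smallest ball containing $V$.)
Consider the projective chart of $\MM^4\supset\MM^3$ centered at $0$; it is Cartesian, Klein, or gnomonic, depending on $\kappa$.
Denote the coordinates by $(x,t)\in\RR^3\times\RR$, so that $\MM^3$ is given by $t=0$.
In this chart geodesics are straight, and $O(4)$ acts by isometries.
The half-space $H_i$ is given by $\langle x,e_i\rangle\le h_i$, where $|e_i|=1$ and $h_i>0$.

Fix a smooth convex function $\psi\colon\RR\to[0,\infty)$ that vanishes exactly on $(-\infty,0]$ and has $\psi(1)=1$.
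For small $\delta>0$ and $c_i$ close to $h_i$, set
\[M_\delta=\Bigl\{\,(x,t):\frac{t^2}{\delta^2}+\sum_i\psi\Bigl(\frac{\langle x,e_i\rangle-c_i}{\delta}\Bigr)=1\,\Bigr\}.\]
The left-hand side is a smooth proper convex function with minimum 0.
So $M_\delta$ is a smooth closed convex hypersurface; it lies close to $V$.

Let $Z_i$ be the hypersurface given by the same equation with only the $i$-th term left in the sum.
Let $\gamma_i$ be its intersection with the 2-plane $Q_i$ spanned by $e_i$ and the $t$-axis.
The length of the arc of $\gamma_i$ from $(0,\delta)$ to $((c_i+\delta)e_i,0)$ is continuous in $c_i$.
As $\delta\to0$, it tends to the distance from $0$ to $c_ie_i$.
By the intermediate value theorem, we can choose $c_i=c_i(\delta)\to h_i$ so that this length equals the distance from $0$ to $P_i$.

In Fermi coordinates around $Q_i$, the metric of $\MM^4$ is
\[\cs^2r\cdot g_{Q_i}+dr^2+\sn^2r\cdot d\theta^2.\]
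The hypersurface $Z_i$ is the union of the 2-planes normal to $Q_i$ at the points of $\gamma_i$.
So its metric is
\[\cs^2r\cdot d\sigma^2+dr^2+\sn^2r\cdot d\theta^2,\]
where $\sigma$ is the signed arc length on $\gamma_i$ measured from $(0,\delta)$.
This is also the metric of $\MM^3$ in Fermi coordinates around the line $\RR e_i$.

Matching these coordinates, we get an isometry $\Phi_i$ from $Z_i\cap\{t\ge0\}$ onto the part of $H_i$ in the chart.
By the choice of $c_i$, it sends the boundary $t=0$ to $P_i$.
On the part of $Z_i$ in the hyperplane $t=\delta$, it agrees with the isometry from this hyperplane to $\MM^3$ that sends $(0,\delta)$ to $0$ and preserves the coordinate directions there.
The latter isometry does not depend on $i$.
Note also that $\Phi_i^{-1}(w)\to(w,0)$ uniformly for $w\in V$ as $\delta\to0$.

Let $U\subset M_\delta$ be the open set where $\langle x,e_j\rangle<c_j$ for all $j$ except at most one index $i$.
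Near such a point, $M_\delta$ coincides with $Z_i$.
From above, the formula $\Phi(x,t)=\Phi_i(x,|t|)$ defines a length-preserving map $\Phi\colon U\to\MM^3$.
It sends the points with $t=0$ to the walls.

\smallskip\noindent\textit{Step 3.}
By Step~1 and compactness, there is $\eps>0$ with the following property: for each $w\in E$ there is an index $i$ such that $\langle w,e_j\rangle<h_j-\eps$ for all $j\ne i$.
Set $\Psi(w)=\Phi_i^{-1}(w)$.
For small $\delta$, this point lies in $U$.
If several indices $i$ are possible, then it lies in the hyperplane $t=\delta$ and does not depend on the choice.
So $\Psi\colon E\to U$ preserves lengths, and $\Phi\circ\Psi$ is the identity.
Let $\bar\Psi$ be the reflection of $\Psi$ in $t=0$; these two maps agree at the points on the walls.

Set $\hat y=\Psi(y)$ for $y\in X$, and $\hat q=\bar\Psi(s)$.
Then
\begin{equation}\label{eq:upper}
|\hat y-\hat y'|_{M_\delta}\le|y-y'|,\qquad|\hat y-\hat q|_{M_\delta}\le\rho_y.
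\end{equation}
For the first inequality, apply $\Psi$ to $[yy']$.
For the second, choose $q_i$ that touches $y$, and let $w\in[yq_i]\cap P_i$.
The broken line $yws$ has length $\rho_y$, so it lies in $E_y$.
Apply $\Psi$ to $[yw]$ and $\bar\Psi$ to $[ws]$.

Now consider a shortest path in $M_\delta$ between two of our five points.
By \eqref{eq:upper}, any partial limit of these paths as $\delta\to0$ lies in $E$.
Hence for small $\delta$ the path lies in $U$, and we can apply $\Phi$ to it.
This gives equality in the first part of \eqref{eq:upper}.
A path from $\hat y$ to $\hat q$ meets $t=0$, so its image meets a wall.
By \eqref{eq:length}, equality holds in the second part as well.
\end{proof}

\section{Locked arrays}

\begin{proposition}\label{prop:locked}
Let $F\subset\Sigma_\ell$ be a locked array.
\begin{enumerate}
\item[(a)] For any $\kappa<1$, $F$ embeds into a smooth Riemannian 2-sphere with curvature $\ge\kappa$.
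\item[(b)] $F$ embeds into a complete Riemannian manifold with curvature $\ge1$ if and only if it is of lens type.
In this case, it embeds into a 3-dimensional lens space.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{(a).}
Write the metric of $\Sigma_\ell$ as $dr^2+c^2\sin^2r\,d\phi^2$, where $c=\ell/2\pi<1$ and $\phi\in\RR/2\pi\ZZ$.
All angles $x_iox_j$ are less than $\pi$.
So we can fix $\eps>0$ such that for all $i$ and $j$ (possibly equal)
\begin{equation}\label{eq:band}
|x_i-x_j|+2\eps<\min\{\,r_i+r_j,\ 2\pi-r_i-r_j\,\}.
\end{equation}
Fix a smooth function $\chi\ge0$ with support in $(\eps/2,\eps)$ and integral 1.

For small $\eta>0$, let $h$ be a smooth concave function obtained from
\[t\mapsto\min\{\,ct,\ t\cos\eta-\sin\eta\,\}\]
by rounding its corner in a tiny neighborhood.
Set $f(r)=\cos r\cdot h(\tan r)$ for $\eta\le r<\frac\pi2$, and extend $f$ to $[\eta,\pi-\eta]$ by $f(\pi-r)=f(r)$ and continuity.
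Then $f(r)=\sin(r-\eta)$ near $\eta$, and $f(r)=c\sin r$ on $[\eps/2,\pi-\eps/2]$.
Also $f''+f=h''(\tan r)/\cos^3r\le0$ for $r<\frac\pi2$.
Therefore
\[(1+\eta\chi(r))^2dr^2+f(r)^2d\phi^2\]
is a smooth metric on the sphere.
Its curvature is at least 1 outside the support of $\chi$, and tends to 1 uniformly on this support as $\eta\to0$.

The distance from the new pole $r=\eta$ to $x_i$ equals $(r_i-\eta)+\eta=r_i$.
The metric on the band $\eps\le r\le\pi-\eps$ is unchanged.
By \eqref{eq:band}, a curve from $x_i$ to $x_j$ that leaves this band is longer than $|x_i-x_j|$ in both metrics.
So the distances $|x_i-x_j|$ are unchanged.

\smallskip\noindent\textit{(b).}
Suppose $F$ is of lens type.
Take the quotient of $\Sph^3\subset\mathbb{C}^2$ by the group generated by multiplication by $e^{\mathrm{i}\ell}$.
The images of $(0,1)$ and $(e^{\mathrm{i}\theta_j},0)$ form a copy of $F$.

Conversely, suppose $F$ lies in a complete manifold with curvature $\ge1$.
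Extend the indices by $x_{i+4}=x_i$ and $\theta_{i+4}=\theta_i+\ell$.
Since $F$ is locked, the three model angles at $x_i$ between $o$, $x_{i-1}$, and $x_{i+1}$ add up to $2\pi$.
Hence for \emph{any} shortest paths from $x_i$ to these three points, the angles equal the model angles, and the three directions lie in one 2-plane.

Let $\gamma$ be any shortest path from $o$ to $x_i$.
By the hinge comparison at $x_i$, the distance $|\gamma(t)-x_{i+1}|$ is at most the corresponding distance in the model triangle of $[ox_ix_{i+1}]$.
The point-on-side comparison gives the opposite inequality.
By the first variation formula at $o$, some shortest path from $o$ to $x_{i+1}$ makes the angle $\theta_{i+1}-\theta_i$ with $\gamma$.

Repeating this, we get directions $\xi_1,\xi_2,\dots$ of shortest paths from $o$ to $x_1,x_2,\dots$ such that $\ang(\xi_i,\xi_{i+1})=\theta_{i+1}-\theta_i$.
By angle comparison,
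\begin{equation}\label{eq:opposite}
\ang(\xi_i,\xi_j)\ge\tfrac\ell2\quad\text{if}\quad j-i\equiv2\pmod4.
\end{equation}
For $j=i+2$, this forces equality in the triangle inequality for $\xi_i,\xi_{i+1},\xi_{i+2}$.
Hence all $\xi_i$ lie on one great circle of the unit tangent sphere, and $\xi_i$ has the angular coordinate $\theta_i$ modulo $2\pi$.

Apply \eqref{eq:opposite} to $\xi_3$ and $\xi_{4n+1}$.
We get $|(n-\frac12)\ell-2\pi|\ge\frac\ell2$ for all $n\ge1$.
So $2\pi/\ell$ is an integer.

Since $0<\ell<2\pi$, we have $\xi_{i+4}\ne\xi_i$; so there are at least two shortest paths from $x_i$ to $o$.
The angle $\mang x_{i-1}x_ix_{i+1}$ is positive; suppose it is less than $\pi$.
Fix shortest paths from $x_i$ to $x_{i\pm1}$.
Every direction from $x_i$ to $o$ lies in the plane spanned by their directions and makes prescribed angles with them.
So it is unique, a contradiction.

Thus $\mang x_{i-1}x_ix_{i+1}=\pi$ for each $i$, and $x_1x_2x_3x_4$ is a closed geodesic of $\Sigma_\ell$ that avoids the poles.
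Along it, $\cot r=A\cos\theta+B\sin\theta$ for some constants $A$ and $B$.
This function has period $\ell<2\pi$, so $A=B=0$.
That is, all $r_i=\frac\pi2$.
\end{proof}

\section{Six-point example}

An example of Lebedeva \cite[Section~7]{AKP-Kirszbraun} shows that comparisons for trees with one pole do not suffice for six points.
The estimate in Step~1 below is of the kind used for trees with two poles in \cite{LPZ}.
We apply it along one of two edges at $p$, and a small tree cannot follow both of them.

\begin{proof}[Proof of \ref{thm:six}]
Let $F=\{p,q,r,x,y,z\}$ have the following \emph{squared} distances:
\[
\begin{array}{c|ccccc}
 &q&r&x&y&z\\\hline
p&4&4&13&10&18\\
q& &16&15&10&10\\
r& & &15&10&10\\
x& & & &45&5\\
y& & & & &40
\end{array}
\]
The table is symmetric under $q\leftrightarrow r$.
The triangle inequality is the comparison for the three-vertex path, so it will follow from Step~2.

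Consider the following points in $\RR^3$; the letter indicates the corresponding point of $F$:
\begin{align*}
\tilde p&=(0,0,0),&\tilde q&=(2,0,0),&\tilde r&=(-2,0,0),\\
x_\pm&=(\pm3,-3,\sqrt5),&y_\pm&=(\pm1,3,0),&z_\pm&=(\pm3,-3,0),\\
x_0&=(-\tfrac12,-\tfrac72,\tfrac1{\sqrt2}),&x_*&=(-2,-\sqrt{15},0),&y_*&=(-3,3,0).
\end{align*}

\noindent\textit{Step 1.}
Suppose $F$ lies in a nonnegatively curved Alexandrov space.
Passing to its ultrapower, we may assume that the space is geodesic.
Choose a shortest path for each pair of points in $F$.

Since $p$ is a midpoint of $q$ and $r$, we have $\ang xpq+\ang xpr\le\pi$.
By symmetry, we may assume that $\ang xpq\le\frac\pi2$.
Further, $q$ is a midpoint of $y$ and $z$, and $[\tilde p\tilde qz_+]$ is a model triangle for $[pqz]$.
Therefore
\[\ang pqy\le\pi-\ang pqz\le\pi-\ang\tilde p\tilde qz_+=\ang\tilde p\tilde qy_+.\]

Set $x'=(0,-\sqrt{13},0)$.
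The segment $[x'y_+]$ crosses $[\tilde p\tilde q]$ at a point $\tilde w$.
Let $w$ be the corresponding point of $[pq]$.
By the hinge comparison, $|x-w|\le|x'-\tilde w|$ and $|y-w|\le|y_+-\tilde w|$.
Hence
\[45=|x-y|^2\le|x'-y_+|^2=23+6\sqrt{13}<45,\]
a contradiction.

\smallskip\noindent\textit{Step 2.}
The first table shows that
\begin{equation}\label{eq:acute}
|a-b|^2\le|a-w|^2+|w-b|^2\quad\text{for all}\quad a,b\in F,\quad w\in\{x,y,z\}.
\end{equation}
We also need the following squared distances in $\RR^3$:
\[
\begin{array}{c|ccc|cc|ccc}
 &\tilde p&\tilde q&\tilde r&z_+&z_-&y_+&y_-&y_*\\\hline
z_+&18&10&34&&&&&\\
z_-&18&34&10&&&&&\\
y_+&10&10&18&40&52&&&\\
y_-&10&18&10&52&40&&&\\
y_*&18&34&10&72&&&&\\
x_+&23&15&39&5&41&45&57&77\\
x_-&23&39&15&41&5&57&45&\\
x_0&13&19&15&13&7&45&&49\\
x_*&19&31&15&{>}25&&{>}56&&{>}48
\end{array}
\]
Add $\tilde p,\tilde q,\tilde r$ to each of the sets
\begin{align*}
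S_{px}&=\{x_+,x_-,y_+,y_-,z_+,z_-\},\\
S_{ry}&=\{x_0,x_+,x_-,y_+,z_+,z_-\},\\
S_{rz}&=\{x_0,x_+,x_*,y_+,y_*,z_+\}.
\end{align*}
In each of the resulting sets, all distances are at least the corresponding distances in $F$.
The triple $\tilde p,\tilde q,\tilde r$ is isometric to $p,q,r$.
Moreover, each of the nine distances between $\{p,q,r\}$ and $\{x,y,z\}$, except the one named in the subscript, is attained by a pair of corresponding points in the set.

Let $T$ be a tree as in the theorem, labeled by points of $F$.
We find a model configuration by induction on the number of vertices.
The case of at most two vertices is trivial.

Suppose a pole is labeled by $x$, $y$, or $z$.
Split $T$ at this pole into two smaller subtrees; they also meet the assumption.
Place their model configurations in orthogonal subspaces, with the common vertex at the origin.
By \eqref{eq:acute}, we get a model configuration for $T$.

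Otherwise, every vertex labeled by $x$, $y$, or $z$ is a leaf attached to a pole labeled by $p$, $q$, or $r$.
If $T$ had edges of all five types
\[px,\quad qy,\quad qz,\quad ry,\quad rz,\]
it would have at least three poles and at least eight vertices.
So, up to the symmetry $q\leftrightarrow r$, one of the types $px$, $ry$, $rz$ is missing.
Take the set with this subscript.
Send the vertices labeled by $p,q,r$ to $\tilde p,\tilde q,\tilde r$ respectively.
Send each remaining leaf to a point of the set that has the same letter and realizes the length of its edge.
This is a model configuration for $T$.
\end{proof}

\section{Final remarks}

By \ref{prop:locked}, a $1$-exceptional space $F$ does not embed into a complete manifold with curvature $\ge1$, while $c\cdot F$ does for every $0<c<1$.
So the five-point metrics that occur in such manifolds do not form a closed set.
Their closure in the space of all five-point metrics is described by $\LSS_1$.

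Theorem~\ref{thm:six} leaves the description of six-point subsets open.
The argument in Step~1 of its proof shows that our example violates the comparison for the eight-vertex tree with edges $pq$, $pr$, $px$, $qy$, $qz$, $ry$, $rz$, in which the labels $y$ and $z$ appear twice.
This suggests that a correct criterion should involve trees with repeated labels.

The question of \cite{LP} on five-point subsets of complete flat manifolds is not answered here, since our manifolds have positive curvature somewhere unless they are model spaces or $\kappa<0$.

\begin{thebibliography}{99}

\bibitem{AKP-Kirszbraun}
S. Alexander, V. Kapovitch, and A. Petrunin.
Alexandrov meets Kirszbraun.
\emph{Proceedings of the G\"okova Geometry-Topology Conference 2010}, Int. Press, 2011, 88--109.

\bibitem{AKP}
S. Alexander, V. Kapovitch, and A. Petrunin.
\emph{Alexandrov geometry: foundations}.
Graduate Studies in Mathematics 236, Amer. Math. Soc., 2024.

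\bibitem{LS}
U. Lang and V. Schroeder.
Kirszbraun's theorem and metric spaces of bounded curvature.
\emph{Geom. Funct. Anal.} 7 (1997), 535--560.

\bibitem{LP-CAT}
N. Lebedeva and A. Petrunin.
5-point CAT(0) spaces after Tetsu Toyoda.
\emph{Anal. Geom. Metr. Spaces} 9 (2021), 160--166.

\bibitem{LP}
N. Lebedeva and A. Petrunin.
Five-point Toponogov theorem.
\emph{Int. Math. Res. Not.} 2024, no.~5, 3601--3624; arXiv:2202.13049.

\bibitem{LPZ}
N. Lebedeva, A. Petrunin, and V. Zolotov.
Bipolar comparison.
\emph{Geom. Funct. Anal.} 29 (2019), 258--282.

\bibitem{LPZ-quadratic}
N. Lebedeva, A. Petrunin, and V. Zolotov.
Quadratic metric comparisons.
arXiv:2512.03353.

\bibitem{sturm}
K.-T. Sturm.
Metric spaces of lower bounded curvature.
\emph{Exposition. Math.} 17 (1999), 35--47.

\bibitem{wald}
A. Wald.
Begr\"undung einer koordinatenlosen Differentialgeometrie der Fl\"achen.
\emph{Ergebnisse eines mathematischen Kolloquiums} (1935), 24--46.

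\bibitem{yokota}
T. Yokota.
A rigidity theorem in Alexandrov spaces with lower curvature bound.
arXiv:0912.0114.

\end{thebibliography}

\end{document}
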